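\documentclass[10pt,reqno,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\grad}{\nabla}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}

\title{An elementary proof of rigidity for the 3D capillary liquid drop \\ with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider steady, strictly convex drops of an ideal fluid
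with surface tension $\sigma_0$ and constant vorticity $(0,0,\alpha_0)$.
Baldi, La Manna and La Scala proved that such a drop is axisymmetric and rotates as a rigid body,
provided that $\alpha_0^2/\sigma_0$ is small compared with a power of the area of its equatorial section.
We give a short proof of their theorem, which also shows that the smallness assumption can be dropped.
A local computation, ending with the comparison of two exponents,
shows that the speed of the fluid is constant along a streamline near the top of the drop.
That streamline is then a circle, and this determines the whole flow.
\end{abstract}

\tableofcontents

\section{Introduction}

A steady drop of incompressible, inviscid fluid with surface tension and constant vorticity
is described by the free boundary problem
\begin{equation}\label{eq:steady}
\begin{cases}
\la u, \grad \ra u + \grad p = 0 & \text{in } \Om, \\
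\div u = 0 & \text{in } \Om, \\
\curl u = \alpha_0 e_3 & \text{in } \Om, \\
p = \sigma_0 H_{\pa \Om} & \text{on } \pa \Om, \\
\la u, \nu_{\pa \Om} \ra = 0 & \text{on } \pa \Om.
\end{cases}
\end{equation}
The constants $\sigma_0 > 0$ and $\alpha_0 \in \R$ are given, and $e_3 = (0,0,1)$.
One looks for a bounded open set $\Om \subset \R^3$, a velocity $u$ and a pressure $p$.
We write $\nu_{\pa\Om}$ for the outer unit normal
and $H_{\pa\Om}$ for the sum of the principal curvatures, which is $2$ on the unit sphere.

The purpose of this note is to give an elementary proof of the following rigidity theorem.

\begin{theorem}\label{thm:main}
Let $(\Om,u)$ solve \eqref{eq:steady}, where $\Om$ is bounded, open, strictly convex and of class $C^2$,
and $u \in C^2(\Om,\R^3) \cap C(\overline\Om,\R^3)$. Then the following hold.
\begin{itemize}
\item[$(i)$]
The field $u$ does not depend on $x_3$, its component $u_3$ vanishes, and
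\[
\Om = \{ (x',x_3) \in \R^2 \times \R : x' \in D, \ |x_3 - \lambda_0| < f(x') \}
\]
for some $\lambda_0 \in \R$, some strictly convex open set $D \subset \R^2$,
and some $f \in C^2(D) \cap C(\overline D)$ which is positive in $D$ and zero on $\pa D$.

\item[$(ii)$]
The set $D$ is a disk and $\pa\Om$ is a surface of revolution.
If the origin of $\R^2$ is placed at the center of $D$, then $u = \frac{\alpha_0}{2}(-x_2,x_1,0)$.
\end{itemize}
\end{theorem}

This is the main result of Baldi, La Manna and La Scala \cite[Theorem 1.7]{BLL1},
except that there item $(ii)$ is obtained under the additional assumption
\begin{equation}\label{eq:small}
\frac{\alpha_0^2}{\sigma_0} |D|^{\frac32} \leq \sqrt{2\pi^3}.
\end{equation}

\begin{remark}[\emph{Comparison with the earlier proofs}]
In \cite{BLL1}, item $(i)$ comes first, from a symmetry theorem based on moving planes.
A singular limit at the equator then gives an overdetermined boundary condition
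for the torsion function of $D$.
This is brought within the scope of a theorem of Serrin \cite{S}
by means of Reilly's formula, the concavity theorem of Makar-Limanov,
a gradient bound for the torsion function and a Schauder bootstrap.
Assumption \eqref{eq:small} provides the monotonicity that Serrin's theorem requires.
In \cite{BLL2} the same authors use a perturbation analysis to reach the range
$\alpha_0^2 \sigma_0^{-1} (|D|/\pi)^{3/2} < 64/3$, for $D$ close to a disk in $C^2$.

For $\alpha_0 \neq 0$, the proof below needs none of these tools.
It uses calculus, uniqueness for the Dirichlet problem,
and the basic properties of real analytic functions.
The case $\alpha_0 = 0$ is the classical soap bubble theorem, which we quote, as is done in \cite{BLL1}.
\end{remark}

\underline{{\it Sketch of the proof.}}
By Bernoulli's law, the flow is planar, with a stream function $v$ such that $\Delta v = -1$.
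Let $P = |\grad v|^2 + v$.
Where the speed varies along a streamline, $(s,y) = (v,P)$ are local coordinates.
In these coordinates the capillarity condition gives $\Psi = \la \grad v, \grad P \ra$
as an explicit function of $y$, of order $y^{5/2}$ at infinity.
The trace and the symmetry of the Hessian of $P$ give two linear equations for $L = \Delta P$.
By the first one, the analytic continuation of $L$ has order at most $y^2$.
By the second one, it has the same order as $\Psi$.
This contradiction shows that the speed is constant on a closed streamline, which must then be a circle.
Hence $u$ is a rigid rotation, and the plane of symmetry is found at the very end, by one integration.

\medskip

\underline{{\it Related literature.}}
The reduction to a planar problem, the observation that the profile of the drop is a function of $v$,
and the resulting equation on the level curves (Lemma \ref{lem:Psi}, in a different form)
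are due to \cite{BLL1}. We prove them again here.
The new step is Lemma \ref{lem:key}, which uses that equation on an open set instead of its limit at the equator.
The function $P$ is the one in Weinberger's proof \cite{We} of Serrin's theorem.
Taking $v$ and $P$ as independent variables is a variant of the hodograph method,
and the passage from constant speed to constant curvature is familiar
from the theory of isoparametric functions \cite{LC}.
For rigidly rotating axisymmetric drops we refer to Rayleigh \cite{R}, Chandrasekhar \cite{C} and L\'opez \cite{Lo},
and for the rigidity of 3D water waves with constant vorticity to Wahl\'en \cite{Wa}.

\medskip

\underline{{\it Structure of the paper.}}
Section \ref{sec:prel} contains the two equations for $L$.
Section \ref{sec:reduction} turns \eqref{eq:steady} into a planar system.
In Section \ref{sec:rigidity} we study that system and prove Theorem \ref{thm:main}.

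\section{Notations and preliminary results}\label{sec:prel}

Throughout, ``analytic'' means real analytic.
The mean curvature of the boundary of the subgraph of a $C^2$ function $g$ of two variables is
\[
H(g) := -\div \Big( \frac{\grad g}{\sqrt{1+|\grad g|^2}} \Big).
\]
Let $v$ solve $\Delta v = -1$ in a planar open set.
Then $v$ is analytic, because $v + |x'|^2/4$ is harmonic. We set
\begin{equation}\label{eq:def}
q := |\grad v|^2, \qquad
P := q + v, \qquad
\Psi := \la \grad v, \grad P \ra, \qquad
L := \Delta P.
\end{equation}
Since $\la \grad v, \grad q \ra = \Psi - q$, the curvature of the level curves of $v$, where $q > 0$, is
\begin{equation}\label{eq:kappa}
-\div \Big( \frac{\grad v}{\sqrt q} \Big) = \frac{q + \Psi}{2 q^{3/2}}.
\end{equation}

\begin{lemma}\label{lem:identities}
Let $\Delta v = -1$, and suppose that $(s,y) = (v,P)$ is a system of coordinates on some open set.
On that set $q = y - s > 0$ and $L > 0$.
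Moreover $L$ and $\Psi$, as functions of $(s,y)$, satisfy
\begin{align}
q L_y - 2L & = -2 \Psi_s, \label{eq:trace} \\
q L_s - 2L & = 2 (\Psi_y L - \Psi L_y), \label{eq:symmetry}
\end{align}
where subscripts denote partial derivatives.
\end{lemma}

\begin{proof}
The $2 \times 2$ matrix $S := \mathrm{Id} + 2\grad^2 v$ is symmetric and has zero trace,
so $S^2$ is a multiple of the identity.
We have $\grad P = S \grad v$. Taking the divergence and using $\grad \Delta v = 0$,
we get $L = \tr(S \grad^2 v) = \frac12 \tr(S^2)$.
Hence $S^2 = L \, \mathrm{Id}$, and
\[
|\grad P|^2 = qL, \qquad
2 (\grad^2 v) \grad P = L \grad v - \grad P.
\]
Since $\grad P \neq 0$, both $q$ and $L$ are positive.
Let $M := 2\grad^2 P$. Differentiating $\Psi = \la \grad v, \grad P \ra$ and $|\grad P|^2 = (y-s)L$, we find
\begin{align*}
M \grad v & = (2\Psi_s - L) \grad v + (2\Psi_y + 1) \grad P, \\
M \grad P & = (qL_s - L) \grad v + (qL_y + L) \grad P.
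\end{align*}
The trace of $M$ is $2L$. Computing it in the basis $\grad v, \grad P$ gives \eqref{eq:trace}.
By \eqref{eq:trace}, the symmetry $\la M \grad v, \grad P \ra = \la M \grad P, \grad v \ra$ reads
\[
(L - qL_y) \Psi + (2\Psi_y + 1) qL = (qL_s - L) q + (qL_y + L) \Psi.
\]
Cancelling $L\Psi$ and dividing by $q$, we obtain \eqref{eq:symmetry}.
\end{proof}

\section{Constant vorticity and reduction to the plane}\label{sec:reduction}

Let $(\Om,u)$ be as in Theorem \ref{thm:main}, and let $D \subset \R^2$ be the projection of $\Om$
onto the horizontal plane. By convexity,
\begin{equation}\label{eq:graphs}
\Om = \{ (x',x_3) : x' \in D, \ -f_-(x') < x_3 < f_+(x') \}
\end{equation}
with $f_+, f_-$ concave.
A vertical supporting plane of $\Om$ cannot meet $D \times \R$,
so $f_\pm \in C^2(D)$ by the implicit function theorem.

\begin{lemma}\label{lem:reduction}
Let $\alpha_0 \neq 0$ and $a := \alpha_0^2/\sigma_0$.
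There is a function $v$ on $D$ such that $u = \alpha_0 (\pa_2 v, -\pa_1 v, 0)$
and such that, both for $g = f_+$ and for $g = f_-$,
\begin{equation}\label{eq:planar}
\Delta v = -1, \qquad
\det(\grad v, \grad g) = 0, \qquad
H(g) = -\frac a2 (v + P) \qquad \text{in } D.
\end{equation}
\end{lemma}

\begin{proof}
Define $v := -\alpha_0^{-2} (p + \frac12 |u|^2)$ in $\Om$.
Since $\la u, \grad \ra u = \frac12 \grad |u|^2 + (\curl u) \times u$, the Euler equation says that
\[
\alpha_0 \grad v = e_3 \times u = (-u_2, u_1, 0).
\]
Thus $v$ is a function of $x' \in D$ only, and $(u_1,u_2) = \alpha_0 (\pa_2 v, -\pa_1 v)$.
The equations for $\curl u$ and $\div u$ now become $\Delta v = -1$ and $\grad u_3 = 0$.
At a highest point of $\overline\Om$ the normal is $e_3$, so the constant $u_3$ is zero.
It follows that $p = -\alpha_0^2 (v + \frac12 q) = -\frac12 \alpha_0^2 (v+P)$.
The last two identities in \eqref{eq:planar} are the boundary conditions in \eqref{eq:steady},
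written on the two graphs.
\end{proof}

\section{An overdetermined system and rigidity}\label{sec:rigidity}

\subsection{The speed along the streamlines}

In this subsection $a$ is a nonzero constant and $(v,g)$ is any $C^2$ solution of \eqref{eq:planar}.
The arguments are local.

\begin{lemma}\label{lem:Psi}
Near a point where $\grad v \neq 0$ and $\grad g \neq 0$, one has
\begin{equation}\label{eq:Psi}
\Psi = -\gamma \, (v+P) \big( q + b(v) \big)^{\frac32} - 2 b(v) - \big( 1 + b'(v) \big) q
\end{equation}
for a constant $\gamma \neq 0$ and a positive $C^1$ function $b$ of one variable.
\end{lemma}

\begin{proof}
Since $\grad g$ is parallel to $\grad v$, locally $g = F(v)$ with $F \in C^2$ and $F' \neq 0$.
Let $b := (F')^{-2}$ and $W := \sqrt{q + b(v)}$.
Then $\grad g / \sqrt{1+|\grad g|^2} = \pm \grad v / W$, where $\pm$ is the sign of $F'$.
With $\gamma := \pm a$, the last equation in \eqref{eq:planar} becomes
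\[
\frac\gamma2 (v+P) = \div \Big( \frac{\grad v}{W} \Big)
= -\frac1W - \frac{\Psi - q + b'(v) q}{2W^3}.
\]
Solving for $\Psi$ gives \eqref{eq:Psi}.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
At every point where $\grad g \neq 0$, the vectors $\grad v$ and $\grad P$ are linearly dependent.
\end{lemma}

\begin{proof}
Suppose that they are independent at such a point.
Then $(s,y) = (v,P)$ are analytic coordinates near it,
ranging in a small open rectangle $I \times J$ on which Lemmas \ref{lem:identities} and \ref{lem:Psi} apply.
In particular, $\Psi$ and $L$ are analytic in $(s,y)$, and
\begin{equation}\label{eq:Psi.sy}
\Psi = -\gamma \, (y+s) \big( y - s + b(s) \big)^{\frac32} - 2b(s) - \big( 1 + b'(s) \big)(y-s).
\end{equation}
Fix $y_0 \in J$. At $y = y_0$, identity \eqref{eq:Psi.sy} can be solved for $b'$,
giving an ordinary differential equation with analytic right-hand side. Hence $b$ is analytic.

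\emph{Continuation to large $y$.}
On the half-strip $\Sigma := I \times (\inf J, \infty)$ we still have $q = y-s > 0$,
so formula \eqref{eq:Psi.sy} extends $\Psi$ analytically to $\Sigma$.
Equation \eqref{eq:trace} can be written as
\begin{equation}\label{eq:ode}
\pa_y \Big( \frac{L}{q^2} \Big) = -\frac{2\Psi_s}{q^3},
\end{equation}
and integrating it from $y_0$ extends $L$ analytically to $\Sigma$.
The new values of $(s,y)$ need not correspond to points of $D$.
Nevertheless, by the identity theorem, \eqref{eq:symmetry} holds in all of $\Sigma$,
and $L$ does not vanish identically on any nonempty open subset of $\Sigma$.

\emph{The order of $L$ is at most $2$.}
Shrink $I$ so that $b$ is bounded, and put $\e := y^{-1/2}$ for large $y$.
The first term in \eqref{eq:Psi.sy} is $-\gamma y^{5/2} (1+s\e^2)(1+(b(s)-s)\e^2)^{3/2}$,
and the others are affine in $y$. Therefore
\begin{equation}\label{eq:Psi.order}
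\Psi = -\gamma y^{\frac52} + y^{\frac32} A(s,\e),
\end{equation}
with $A$ analytic in $I \times (-\delta,\delta)$ for a small $\delta > 0$.
In the variables $(s,\e)$, equation \eqref{eq:ode} becomes
\[
\pa_\e \Big( \frac{L}{q^2} \Big) = \frac{4 A_s(s,\e)}{(1 - s\e^2)^3}.
\]
The right-hand side is analytic across $\e = 0$.
Hence $L/q^2$, and with it $L/y^2$, extends to an analytic function on $I \times (-\delta,\delta)$,
which is not identically zero.
Factoring out the largest possible power of $\e$, we obtain
\begin{equation}\label{eq:L.order}
L = y^d B(s,\e), \qquad d \leq 2,
\end{equation}
with $B$ analytic and $B(\cdot,0) \not\equiv 0$.

\emph{The order of $L$ is $5/2$.}
Fix $s$ with $B(s,0) \neq 0$, and let $y \to \infty$.
By \eqref{eq:Psi.order} and \eqref{eq:L.order}, the two sides of \eqref{eq:symmetry} are
\[
qL_s - 2L = O(y^{d+1}), \qquad
2(\Psi_y L - \Psi L_y) = (2d-5) \, \gamma \, B(s,0) \, y^{d+\frac32} + O(y^{d+1}).
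\]
Since $\gamma \neq 0$, this forces $d = \frac52$, which contradicts \eqref{eq:L.order}.
\end{proof}

\subsection{A circular streamline and rigidity}

\begin{lemma}\label{lem:rotation}
Assume the hypotheses of Theorem \ref{thm:main}, with $\alpha_0 \neq 0$.
After a horizontal translation, $u = \frac{\alpha_0}{2}(-x_2,x_1,0)$ in $\overline\Om$.
\end{lemma}

\begin{proof}
A highest point of $\overline\Om$ has normal $e_3$, so it lies over $D$.
We can therefore choose $h < \max_D f_+$ such that $x_3 < h$
on the compact set $\overline\Om \cap (\pa D \times \R)$.
The set $G := \{ f_+ > h \}$ is nonempty, open and convex, and $\overline G \subset D$.
On $\Gamma := \pa G$ we have $\grad f_+ \neq 0$, because every critical point of a concave function is a maximum point.
Thus $\Gamma$ is a closed connected curve of class $C^2$.

Let $v$ be given by Lemma \ref{lem:reduction}. By \eqref{eq:planar}, $v$ is constant on $\Gamma$.
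The tangential derivative of $P$ along $\Gamma$ also vanishes.
Where $\grad v \neq 0$ this follows from Lemma \ref{lem:key},
and where $\grad v = 0$ we have $\grad P = 0$.
So $q = P - v$ is constant on $\Gamma$.
This constant is positive, because the flux of $\grad v$ through $\Gamma$ is $-|G|$.
By \eqref{eq:Psi}, $\Psi$ is locally constant on $\Gamma$.
By \eqref{eq:kappa}, $\Gamma$ has constant curvature, so it is a circle.

Place the origin at its center.
The harmonic function $v + |x'|^2/4$ is constant on $\Gamma$, hence in $G$,
and hence, by analyticity, in $D$.
Therefore $u = \alpha_0(\pa_2 v, -\pa_1 v, 0) = \frac{\alpha_0}{2}(-x_2,x_1,0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.}]
Let $\alpha_0 \neq 0$. Lemma \ref{lem:rotation} gives all the statements about $u$.
Since $u$ is tangent to $\pa\Om$, its flow, which consists of the rotations about the $x_3$-axis, preserves $\pa\Om$.
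Thus $\pa\Om$ is a surface of revolution, $D$ is a disk centered at the origin,
and $f_\pm$ are functions of $r = |x'|$. By the divergence theorem,
\[
-\frac{2\pi r f_\pm'(r)}{\sqrt{1 + f_\pm'(r)^2}} = \int_{\{|x'| < r\}} H(f_\pm) \, dx'.
\]
By \eqref{eq:planar}, $H(f_+) = H(f_-)$. Hence $f_+' = f_-'$, and $f_+ - f_-$ is a constant $2\lambda_0$.
Now \eqref{eq:graphs} is the formula in item $(i)$, with $f := \frac12(f_+ + f_-) > 0$.
Being radial and concave, $f$ is nonincreasing in $r$,
so it extends continuously to $\overline D$, with a constant value on $\pa D$.
That value is zero, since by strict convexity $\pa\Om$ contains no vertical segment.

Finally, let $\alpha_0 = 0$. Then $u = \grad\Phi$, where $\Phi \in C^1(\overline\Om)$
is harmonic and has zero normal derivative.
Thus $u = 0$, and $p$ and $H_{\pa\Om}$ are constant.
By Alexandrov's theorem \cite{A}, a bounded connected open set of class $C^2$
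with constant mean curvature is a ball, and both items follow.
\end{proof}

\begin{remark}[\emph{The role of strict convexity}]
Strict convexity was used only to show that $f = 0$ on $\pa D$.
All the other conclusions are proved above for every bounded convex $\Om$ of class $C^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A}
A.D. Alexandrov,
\emph{A characteristic property of spheres},
Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{BLL1}
P. Baldi, D.A. La Manna, G. La Scala,
\emph{A rigidity result for the 3D capillary liquid drop with constant vorticity},
preprint (2026), arXiv:2607.00450.

\bibitem{BLL2}
P. Baldi, D.A. La Manna, G. La Scala,
\emph{Rigidity for capillary liquid drops of nearly circular section with constant vorticity},
preprint (2026), arXiv:2607.17844.

\bibitem{C}
S. Chandrasekhar,
\emph{The stability of a rotating liquid drop},
Proc. Roy. Soc. London Ser. A 286 (1965), 1--26.

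\bibitem{LC}
T. Levi-Civita,
\emph{Famiglie di superficie isoparametriche nell'ordinario spazio euclideo},
Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. 26 (1937), 355--362.

\bibitem{Lo}
R. L\'opez,
\emph{Stationary rotating surfaces in Euclidean space},
Calc. Var. Partial Differential Equations 39 (2010), 333--359.

\bibitem{R}
Lord Rayleigh,
\emph{The equilibrium of revolving liquid under capillary force},
Philos. Mag. 28 (1914), 161--170.

\bibitem{S}
J. Serrin,
\emph{A symmetry problem in potential theory},
Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Wa}
E. Wahl\'en,
\emph{Non-existence of three-dimensional travelling water waves with constant non-zero vorticity},
J. Fluid Mech. 746 (2014), R2.

\bibitem{We}
H.F. Weinberger,
\emph{Remark on the preceding paper of Serrin},
Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
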